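\documentclass[12pt,letterpaper]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{maintheorem}{Theorem 1.1}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\supnorm}[1]{\|#1\|_\infty}

\title[Moments of the maximum of character sums]{A short proof of the moment bound for the maximum of character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bober and Goldmakher's upper bound for the moments of the
maximum of a character sum. The argument works for every modulus, gives the correct
order of growth in the exponent of the moment, and uses nothing about primes beyond
Mertens' theorem.
\end{abstract}

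\maketitle

\section{Introduction}

For a nonprincipal Dirichlet character $\chi$ modulo $q$, put
\[
    S_\chi(t) = \sum_{n \le t} \chi(n), \qquad M(\chi) = \max_t |S_\chi(t)|.
\]
The P\'olya--Vinogradov inequality states that $M(\chi) \ll \sqrt q \log q$, and under the
generalized Riemann hypothesis $\log q$ may be replaced by $\log\log q$ \cite{MV77}. On
average no logarithm is needed: Montgomery and Vaughan \cite{MV79} showed that each
moment of $M(\chi)/\sqrt q$ is bounded independently of $q$. Bober and Goldmakher
\cite[Theorem 1.1]{BG} made this quantitative. They proved that, as $q \to \infty$ with
$k$ fixed,
\begin{equation}\label{eq:BG}
    \frac{1}{\phi(q)} \sum_{\chi \ne \chi_0} M(\chi)^{2k} \le \big(C(k) + o(1)\big) q^k
\end{equation}
with $C(k) = \exp\big(4k \log\log k + k \log\log\log k + O(k)\big)$. Their proof combines
Rademacher--Menchov chaining with Rankin's trick and an estimate for
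$\sum_n d_k(n)^2 n^{-2\sigma}$, uniform in $k$ and $\sigma$, where $d_k$ is the $k$-fold
divisor function.

Later work has concentrated on the tail of the distribution. For prime $q$, Bober,
Goldmakher, Granville and Koukoulopoulos \cite{BGGK} proved that it decays doubly
exponentially, by taking high moments of part of P\'olya's Fourier series and bounding the
off-diagonal terms with divisor sums. Building on their estimates, Dong, Wang, Zhang and
Zhao \cite{DWZZ} recently obtained an asymptotic formula for the logarithm of the tail.
The simplest earlier approach we know is that of Lamzouri \cite{Lam}, who cuts the series
into two ranges, takes a high moment of the first, and treats the second in dyadic blocks
with the large sieve. It is written for quadratic characters, but he notes
\cite[Remark 1.4]{Lam} that it also extends the upper bound of \cite{BGGK} to all moduli,
in a slightly shorter range.

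Our purpose is to give a much shorter proof of \eqref{eq:BG}. It yields the following
stronger statement.

\begin{theorem}\label{thm:main}
Uniformly for integers $q \ge 3$ and real $k \ge 2$,
\[
    \bigg(\frac{1}{\phi(q)} \sum_{\chi \ne \chi_0} M(\chi)^{2k}\bigg)^{1/(2k)}
    \ll \sqrt q\, (\log k) \Big(1 + \frac{\log q}{q^{1/(16k)}}\Big).
\]
In particular, \eqref{eq:BG} holds with $C(k) = \exp\big(2k \log\log k + O(k)\big)$.
\end{theorem}

Doubly exponential decay follows at once. Let $F_q(\alpha)$ be the proportion of
nonprincipal $\chi$ modulo $q$ with $M(\chi) \le \alpha\sqrt q$, and let
$F(\alpha) = \liminf_{q \to \infty} F_q(\alpha)$.

\begin{corollary}\label{cor:tail}
There is an absolute constant $c > 0$ such that $F(\alpha) \ge 1 - \exp(-e^{c\alpha})$ for
all sufficiently large $\alpha$.
\end{corollary}

\begin{remark}
By \cite[Theorem 1.2]{BG}, our value of $C(k)$ is optimal apart from the term $O(k)$. We
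do not claim this order of growth, or the corollary, as new: the tail estimates of
\cite{BGGK, DWZZ, Lam} are more precise. The contribution here is the proof.
\end{remark}

The proof has two steps. In Section \ref{sec:pointwise} we bound $M(\chi)$ by a constant
times $\sqrt q \log k$ times the maximum of a single trigonometric polynomial. Its
frequencies are at most $\sqrt q$ and have no prime factor up to $k^4$. In Section
\ref{sec:rough} we estimate moments of the dyadic pieces of this polynomial by counting.

Several ingredients are borrowed. Separating small from large primes in P\'olya's series
goes back to \cite{MV77}. Factoring out the small primes and taking moments of what
remains is the strategy of \cite{BGGK}, and adapting the order of the moment to the
length of the block is Lamzouri's idea \cite[Section 2.1]{Lam}. The smoothing in Lemma
\ref{lem:polya} is familiar from work on the P\'olya--Vinogradov inequality (see, for
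example, \cite{Kerr}), and \eqref{eq:nikolskii} below is Nikolskii's inequality with its
usual proof.

The saving comes from two observations. First, after smoothing, any set of frequencies
beyond $\sqrt q$ may be discarded. We can therefore make the series factor exactly, with
imprimitive characters included, and no off-diagonal terms ever arise. Second, once the
primes up to $k^4$ are removed, a trivial pointwise bound for the divisor function
replaces all estimates of divisor sums.

We write $e(\theta) = e^{2\pi i\theta}$ and $\supnorm{P} = \sup_\theta |P(\theta)|$. All
implied constants are absolute. Besides the orthogonality of characters, we quote only
two arithmetic facts \cite[Theorems 2.7 and 9.7]{MVbook}. One is Mertens' bound
$\prod_{p \le y} (1 - 1/p)^{-1} \ll \log y$ for $y \ge 2$. The other is that, for a
primitive character $\psi$ modulo $r$ and every integer $n$,
\begin{equation}\label{eq:gauss}
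    \sum_{a=1}^{r} \psi(a) e(an/r) = \overline\psi(n) \tau(\psi),
    \qquad \text{where } |\tau(\psi)| = \sqrt r.
\end{equation}

\section{A pointwise bound for $M(\chi)$}\label{sec:pointwise}

We start with a version of P\'olya's expansion in which the truncation can be chosen
freely.

\begin{lemma}\label{lem:polya}
Let $\psi$ be a primitive character modulo $r > 1$. Let $\mathcal N$ be any set of positive
integers that contains all those up to $\sqrt r$ and satisfies
$\sum_{n \in \mathcal N} 1/n < \infty$. Then
\[
    M(\psi) \ll \sqrt r\, \supnorm{P}, \qquad \text{where }
    P(\theta) = \sum_{n \in \mathcal N} \frac{\overline\psi(n)}{n} e(n\theta).
\]
\end{lemma}

\begin{proof}
The function $f(\theta) = S_\psi(r\theta)$, $\theta \ge 0$, has period $1$. By
\eqref{eq:gauss}, its Fourier coefficients for $n \ne 0$ are
\[
    \widehat f(n) = \sum_{a=1}^{r} \psi(a) \int_{a/r}^1 e(-nu) \ud u
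    = \frac{\tau(\psi)}{2\pi i} \cdot \frac{\overline\psi(-n)}{n}.
\]
On the interval $I = [\theta, \theta + r^{-1/2}]$ the function $f$ differs from $f(\theta)$
by at most $\sqrt r + 1$. Its Fourier series converges in $L^2$ and so may be averaged over
$I$ term by term. This gives
\[
    f(\theta) = \widehat f(0) + \sum_{n \ne 0} \widehat f(n) \sqrt r \int_I e(nu) \ud u
    + O(\sqrt r).
\]
The $n$th term has absolute value at most $r/n^2$. The terms with $|n| \notin \mathcal N$
have $|n| > \sqrt r$, so they contribute $O(\sqrt r)$. The others add up to the average
over $u \in I$ of
\[
    \frac{\tau(\psi)}{2\pi i} \big(\psi(-1) P(u) - P(-u)\big).
\]
Since $\supnorm{P} \ge |\widehat P(1)| = 1$, we conclude that
$f(\theta) = \widehat f(0) + O(\sqrt r\, \supnorm{P})$ for every $\theta$. As $f(0) = 0$,
subtracting the case $\theta = 0$ proves the lemma.
\end{proof}

From now on $k \ge 2$ is given. Call a positive integer \emph{rough} if it has no prime
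factor $p \le k^4$; thus $1$ is rough. For a character $\chi$ modulo $q$, set
\[
    R_\chi(\theta) = \sum_{\substack{b \le \sqrt q \\ b \text{ rough}}}
    \frac{\overline\chi(b)}{b} e(b\theta).
\]

\begin{proposition}\label{prop:pointwise}
Every nonprincipal character $\chi$ modulo $q$ satisfies
\[
    M(\chi) \ll \sqrt q\, (\log k) \supnorm{R_\chi}.
\]
\end{proposition}

\begin{proof}
Let $\chi$ be induced by the primitive character $\psi$ modulo $r > 1$. Put $m = q/r$, and
let $w$ be the number of distinct primes dividing $m$. Then $\chi(n) = \psi(n)$ if
$(n,m) = 1$, and $\chi(n) = 0$ otherwise. Hence
$S_\chi(t) = \sum_{d \mid m} \mu(d) \psi(d) S_\psi(t/d)$, and so $M(\chi) \le 2^w M(\psi)$.

Let $\mathcal A$ be the set of positive integers each of whose prime factors is at most
$k^4$ or divides $m$. We apply Lemma \ref{lem:polya} with
\[
    \mathcal N = \{ab : a \in \mathcal A,\ b \le \sqrt q,\ b \text{ rough},\ (b,m) = 1\}.
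\]
By unique factorization these products are distinct and include every positive integer
up to $\sqrt q$. Moreover
\[
    P(\theta) = \sum_{a \in \mathcal A} \frac{\overline\psi(a)}{a} R_\chi(a\theta)
    \quad \text{and} \quad
    \sum_{a \in \mathcal A} \frac 1a \le 2^w \prod_{p \le k^4} \Big(1 - \frac 1p\Big)^{-1}
    \ll 2^w \log k.
\]
Therefore $M(\chi) \ll 4^w \sqrt r\, (\log k) \supnorm{R_\chi}$. Finally $4^w \ll \sqrt m$,
because $4 < \sqrt p$ for all but six primes $p$.
\end{proof}

\section{A moment estimate for rough numbers}\label{sec:rough}

It remains to show that $\supnorm{R_\chi}$ is bounded on average. We do this one dyadic
block at a time, writing
\[
    R_{\chi,N}(\theta) = \sum_{\substack{N/2 < b \le N \\ b \text{ rough}}}
    \frac{\overline\chi(b)}{b} e(b\theta).
\]
In this section, sums over $\chi$ run over all characters modulo $q$.

\begin{lemma}\label{lem:block}
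For real $N$ with $1 \le N \le \sqrt q$,
\[
    \bigg(\frac{1}{\phi(q)} \sum_{\chi} \supnorm{R_{\chi,N}}^{2k}\bigg)^{1/(2k)}
    \le 3\big(N^{-1/16} + q^{-1/(16k)}\big).
\]
\end{lemma}

\begin{proof}
Let $\ell$ be the largest integer with $\ell \le k$ and $N^\ell \le q$. Then $\ell \ge 2$.
Since $2\ell$ violates one of the two conditions, we also have
\begin{equation}\label{eq:ell}
    N^{2\ell} \ge \min(N^k, q).
\end{equation}

We first remove the maximum over $\theta$. If $h$ is the least integer exceeding $N/2$,
then $\supnorm{R_{\chi,N}} \le \sum_{h \le b < 2h} 1/b \le 1$. The trigonometric polynomial
$R_{\chi,N}^\ell$ has at most $\ell N$ nonzero coefficients, so the Cauchy--Schwarz
inequality and Parseval's identity give
\begin{equation}\label{eq:nikolskii}
    \supnorm{R_{\chi,N}}^{2k} \le \supnorm{R_{\chi,N}^\ell}^{2}
    \le \ell N \int_0^1 |R_{\chi,N}(\theta)|^{2\ell} \ud\theta.
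\end{equation}

Now fix $\theta$, expand the power, and average over $\chi$. A product of $\ell$ positive
integers up to $N$ lies in $[1,q]$, so two such products that are congruent modulo $q$ are
equal. By orthogonality,
\[
    \frac{1}{\phi(q)} \sum_{\chi} |R_{\chi,N}(\theta)|^{2\ell} \le (2/N)^{2\ell} J,
\]
where $J$ is the number of solutions of $b_1 \cdots b_\ell = c_1 \cdots c_\ell$ in rough
integers up to $N$.

There are at most $N^\ell$ choices for $b_1, \dots, b_\ell$. Suppose their product has $s$
prime factors, counted with multiplicity. Each exceeds $k^4$, so $k^{4s} \le N^\ell$. The
numbers $c_1, \dots, c_\ell$ are obtained by distributing these $s$ primes among $\ell$
places, which can be done in at most $\ell^s \le k^s \le N^{\ell/4}$ ways. Thus
$J \le N^{5\ell/4}$. Returning to \eqref{eq:nikolskii} and using $2 \le \ell \le k$, we get
\[
    \frac{1}{\phi(q)} \sum_{\chi} \supnorm{R_{\chi,N}}^{2k}
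    \le \ell\, 4^\ell N^{1 - 3\ell/4} \le 8^k N^{-\ell/4}.
\]
Taking $2k$-th roots and applying \eqref{eq:ell} completes the proof.
\end{proof}

\section{The moments of $M(\chi)$}

The main theorem, which we restate for convenience, now follows by adding up the blocks.

\begin{maintheorem}
Uniformly for integers $q \ge 3$ and real $k \ge 2$,
\[
    \bigg(\frac{1}{\phi(q)} \sum_{\chi \ne \chi_0} M(\chi)^{2k}\bigg)^{1/(2k)}
    \ll \sqrt q\, (\log k) \Big(1 + \frac{\log q}{q^{1/(16k)}}\Big).
\]
In particular, \eqref{eq:BG} holds with $C(k) = \exp\big(2k \log\log k + O(k)\big)$.
\end{maintheorem}

\begin{proof}
We have $R_\chi = \sum_N R_{\chi,N}$, where $N$ runs over those of the numbers
$\sqrt q$, $\sqrt q/2$, $\sqrt q/4, \dots$ that are at least $1$. There are $O(\log q)$ of
them. By Proposition \ref{prop:pointwise}, Minkowski's inequality and Lemma
\ref{lem:block}, the left side is
\[
    \ll \sqrt q\, (\log k) \sum_N \big(N^{-1/16} + q^{-1/(16k)}\big)
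    \ll \sqrt q\, (\log k) \Big(1 + \frac{\log q}{q^{1/(16k)}}\Big).
\]
For fixed $k$ the last factor tends to $1$ as $q \to \infty$. So if $K$ is the absolute
constant implied in the theorem, then \eqref{eq:BG} holds with
\[
    C(k) = (K \log k)^{2k} = \exp\big(2k \log\log k + O(k)\big). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Markov's inequality gives $1 - F(\alpha) \le (K \alpha^{-1} \log k)^{2k}$ for every
$k \ge 2$. For large $\alpha$ we may take $k = \exp(\alpha/(eK))$, and the right side
becomes $e^{-2k}$. The corollary follows with $c = 1/(eK)$.
\end{proof}

\section{Concluding remarks}

In \cite{BG}, the $2k$-th root of the moment acquires one factor $\log k$ from the divisor
sum and a second from the chaining argument. Here the small primes are removed before the
maximum is estimated. They account for one factor $\log k$, through Mertens' theorem, and
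the maximum then costs only a constant. We have made no attempt to optimize that
constant. The correct rate of decay in the tail, which involves $e^\gamma/\pi$, comes from
the finer analysis in \cite{BGGK, DWZZ, Lam} and is not recovered by our argument.

Theorem \ref{thm:main} gives the bound $O(\sqrt q \log k)$ throughout the range
$2 \le k \le \log q/(16 \log\log q)$. The same bound at $k = \log q$ would imply
$M(\chi) \ll \sqrt q \log\log q$ for every nonprincipal character, which is the estimate
that \cite{MV77} derives from the generalized Riemann hypothesis.

\begin{thebibliography}{9}

\bibitem{BG}
J.~W. Bober and L.~Goldmakher,
\emph{The distribution of the maximum of character sums},
Mathematika \textbf{59} (2013), 427--442; arXiv:1110.0078.

\bibitem{BGGK}
J.~Bober, L.~Goldmakher, A.~Granville and D.~Koukoulopoulos,
\emph{The frequency and the structure of large character sums},
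J. Eur. Math. Soc. \textbf{20} (2018), 1759--1818.

\bibitem{DWZZ}
Z.~Dong, W.~Wang, H.~Zhang and S.~Zhao,
\emph{Distribution of large character sums},
preprint (2026), arXiv:2612.11338.

\bibitem{Kerr}
B.~Kerr,
\emph{On the constant in the P\'olya--Vinogradov inequality},
arXiv:1807.09573.

\bibitem{Lam}
Y.~Lamzouri,
\emph{The distribution of large quadratic character sums and applications},
Algebra Number Theory \textbf{18} (2024), 2091--2131; arXiv:2212.03227.

\bibitem{MV77}
H.~L. Montgomery and R.~C. Vaughan,
\emph{Exponential sums with multiplicative coefficients},
Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{MV79}
H.~L. Montgomery and R.~C. Vaughan,
\emph{Mean values of character sums},
Canad. J. Math. \textbf{31} (1979), 476--487.

\bibitem{MVbook}
H.~L. Montgomery and R.~C. Vaughan,
\emph{Multiplicative Number Theory I. Classical Theory},
Cambridge University Press, 2007.

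\end{thebibliography}

\end{document}
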